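\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\title{Universality of Associativity\\ on Minimal Free Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To every finite system of polynomial equations over $\mathbb Z$ we attach a
monomial ideal. Over any field, its minimal free resolution admits an
associative multiplication if and only if the system has a solution in that
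field, and the multiplication can then be chosen commutative. No internal
grading is imposed on the multiplications. The resolution is supported on the
same simplicial complex over all fields, and its regular-sequence Avramov
obstructions vanish. It follows that the existence of a DG algebra structure
does not descend along field extensions, does not imply the existence of a
multigraded structure, and cannot be tested on a bounded number of triples of
basis elements. We also reduce Nelson's obstruction for Katth\"an's example
from $33$ triples to $17$, over an arbitrary local ring.
\end{abstract}

\section*{Introduction}

Let $F$ be the minimal free resolution of a cyclic module $R/I$, with $F_0=R$.
As in \cite{Nel26}, any unital chain map $F\otimes_RF\to F$ is called a
multiplication, and commutative means strictly graded-commutative. The
question whether $F$ has an associative commutative multiplication goes back
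to Buchsbaum and Eisenbud \cite{BE77}. In general it does not
\cite{Avr81,Sri92,Kat19}.

The closest earlier result concerns Katth\"an's ideal
$\langle x^2,xy,y^2z^2,zw,w^2\rangle$. Nelson proved that its minimal
resolution has no associative multiplication over any field, even when
commutativity and the internal grading are ignored, although all of its
regular-sequence Avramov obstructions vanish
\cite[Theorems 3.2 and 3.9]{Nel26}. His obstruction is relative:
associativity on $32$ triples rules out associativity on one more. We show
that obstructions of this kind can express any system of polynomial
equations, and we prove the converse existence statement.

\begin{mainA}[Universality]
Given $f_1,\dots,f_m\in\mathbb Z[t_1,\dots,t_n]$, one can construct a finite
list of monomials and a simplicial complex with the following property. Let
$\kk$ be any field, let $R$ be the polynomial ring over $\kk$ in the variables
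of the list, and let $I$ be the ideal generated by the list. Then the complex
supports the minimal free resolution $F$ of $R/I$, and the following are
equivalent.
\begin{enumerate}
\item $F$ admits an associative multiplication.
\item $F$ admits an associative commutative multiplication.
\item The polynomials $f_1,\dots,f_m$ have a common zero in $\kk^n$.
\end{enumerate}
The equivalence persists after localization at the homogeneous maximal ideal
if $\kk$ is infinite, and after completion if $\kk$ is algebraically closed.
All regular-sequence Avramov obstructions of $I$ vanish.
\end{mainA}

The equation $1=0$ gives an ideal with the nonexistence and vanishing
properties of Katth\"an's example. The equation $t^2+1=0$ gives a monomial
ideal whose minimal resolution is a DG algebra over $\mathbb C$ but has no
associative multiplication over $\mathbb R$. Hence no obstruction whose
vanishing is unaffected by field extension can be complete. An algorithm
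deciding the existence question over $\mathbb Q$ would solve Hilbert's tenth
problem over $\mathbb Q$. Corollaries \ref{cor:graded} and \ref{cor:triples}
give monomial ideals with a DG algebra structure but no multigraded one, and
relative obstructions that require arbitrarily many triples.

We know of no earlier example of failure of descent along a field extension,
or of a monomial ideal whose DG algebra structures are all non-multigraded.
Recent work gives sufficient conditions, and classifications for special
graphs \cite{GMP25,GMMP26,BCM26}. Buchanan, Chau, and Mermin found that their
stronger Morse-DG property depends on the characteristic, but their example
is a DG algebra in every characteristic \cite[Example 3.6]{BCM26}. The ideals
of Theorem A have height one and are not squarefree, and their projective
dimension grows with the system. We make no claim for squarefree ideals or
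for bounded projective dimension.

The construction glues many copies of a five-vertex configuration. For a
single copy we obtain the following sharper form of \cite[Theorem A]{Nel26}.

\begin{mainB}[Seventeen triples]
Let $(Q,\n)$ be a local ring and let $x_1,x_2,x_3,c,n,w,u\in\n$ satisfy
$c\notin\langle x_1,x_2,w,u\rangle$. Suppose that the complex $F_\Gamma$ of
Subsection~\ref{sec:five} specializes to a resolution of
\[
Q/\langle x_1x_2,\ x_2x_3,\ x_3cn,\ nw,\ wu\rangle .
\]
Then a multiplication on this resolution that is associative on the $16$
triples in \eqref{eq:sixteen} is non-associative at $(e_X,e_M,e_W)$.
\end{mainB}

Katth\"an's ideal is the case $(x_1,x_2,x_3,c,n,w,u)=(x,x,y,yz,z,w,w)$. The
proof of Theorem~B is Nelson's Nakayama argument, with the observation that
half of its equations suffice.

Several other ideas are borrowed. The variation formula of
Section~\ref{sec:equations} is from \cite{Nel26}. Building a product over the
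fraction field, and multiplying an ideal by a variable to clear denominators,
come from \cite[Section 2]{Kat19}. The rewriting rule in
Section~\ref{sec:exist} is the one behind pivot resolutions \cite{CCMT24}.
The linear-algebra problem that we encode is that of scalar linear index
coding, whose relation to matroids is studied in \cite{ESG08}. It is made
universal by von Staudt's constructions, as in Mn\"ev's theorem \cite{Mne88}.

Section~\ref{sec:equations} sets up the obstruction equations and proves
Theorem~B. Section~\ref{sec:pattern} attaches an ideal to a problem about
vectors and extracts a solution from any associative multiplication.
Section~\ref{sec:exist} constructs a multiplication from a solution.
Section~\ref{sec:universal} proves Theorem~A and its consequences.

Degrees are homological, and $\m$ is the homogeneous maximal ideal of $R$. A
multiplication is assumed to respect the multigrading only when we say so.

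\section{The obstruction equations}\label{sec:equations}

\subsection{Simplicial resolutions}

Let $\Delta$ be a simplicial complex, including the empty face, whose vertices
carry monomial labels $m_v$. Put $m_\sigma=\operatorname{lcm}(m_v:v\in\sigma)$.
Take exterior symbols $\ep_v$ with $\dd\ep_v=1$, let $\ep_\sigma$ be their
product over $\sigma$ in the order in which $\sigma$ is written, and put
$e_\sigma=m_\sigma\ep_\sigma$. The elements $e_\sigma$ with $\sigma\in\Delta$
form a basis of a multigraded free complex $F_\Delta$.

The strand of $F_\Delta$ in multidegree $m$ is the augmented chain complex of
the subcomplex induced on $\{v:m_v\mid m\}$. Thus $F_\Delta$ is a resolution
if each such subcomplex is contractible or has no vertices
\cite[Lemma 2.2]{BPS98}. In that case, lifting in each multidegree gives a
multigraded multiplication on $F_\Delta$. Both statements hold over
$\mathbb Z$ as well as over a field.

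\subsection{The variation formula}

We write a reference multiplication by juxtaposition and a second one by
$\star$. Put $[a,a',a'']=(aa')a''-a(a'a'')$, and define $[a,a',a'']_\star$
in the same way. The next lemma is essentially
\cite[Lemmas 1.4 and 3.4]{Nel26}.

\begin{lem}\label{lem:variation}
Let $F$ be a free resolution over a commutative ring $Q$, with $F_0=Q$ and
with two multiplications. There is a map $h\colon F\otimes F\to F$ of degree
one such that, for $a,a',a''\in F_1$,
\begin{align*}
a\star a'&=aa'+\dd h(a,a'),\\
[a,a',a'']_\star&=[a,a',a'']
+\dd\bigl(h(a,a')a''+a\,h(a',a'')+h(a\star a',a'')-h(a,a'\star a'')\bigr).
\end{align*}
\end{lem}

\begin{proof}
The difference of the two multiplications factors through
$(F\otimes F)/(F_0\otimes F+F\otimes F_0)$, a free complex starting in degree
two. It therefore equals $\dd h+h\dd$ for some $h$ that vanishes when an
argument lies in $F_0$. This gives the first formula. For $f\in F_2$ it gives
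\[
f\star a''=fa''+\dd h(f,a'')+h(\dd f,a''),\qquad
a\star f=af+\dd h(a,f)-h(a,\dd f).
\]
Take $f=a\star a'$ in the first identity and $f=a'\star a''$ in the second,
and subtract. The terms $(\dd a')h(a,a'')$ cancel, and the Leibniz rule gives
the second formula.
\end{proof}

Suppose that $F=F_\Delta\otimes Q$. Fix a face $\tau$ with four vertices and a
ring map $\varphi\colon Q\to B$. For $f\in F_2$, let $\Phi_v(f)$ and
$\Psi_v(f)$ be the images in $B$ of the $e_\tau$-coordinates of $h(f,e_v)$
and $h(e_v,f)$. We regard $\Phi_v$ and $\Psi_v$ as linear forms on
$F_2\otimes B$. For vertices $v,v',v''$ the reference associator is a cycle,
so it has a primitive in $F_4$. Let $\theta_{vv'v''}\in B$ be the image of the
$e_\tau$-coordinate of a chosen primitive.

Assume that $\varphi$ kills the $e_\tau$-coordinates of $\dd F_5$, $e_vF_3$,
and $F_3e_{v''}$. If $\star$ is associative at $(e_v,e_{v'},e_{v''})$, then
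Lemma~\ref{lem:variation} and exactness at $F_4$ give
\begin{equation}\label{eq:basic}
\theta_{vv'v''}+\Phi_{v''}(e_v\star e_{v'})-\Psi_v(e_{v'}\star e_{v''})=0
\quad\text{in }B.
\end{equation}
Exactness is needed only over $Q$, and not over $B$.

\subsection{The five-vertex configuration}\label{sec:five}

Let $\Gamma$ have facets $\tau=XYZW$ and $YMZ$, with labels
\[
m_X=x_1x_2,\quad m_Y=x_2x_3,\quad m_M=x_3cn,\quad m_Z=nw,\quad m_W=wu
\]
in $\mathbb Z[x_1,x_2,x_3,c,n,w,u]$. Its nonedges are $XM$ and $MW$. We have
$m_Y\mid m_{XM}$ and $m_Z\mid m_{MW}$, and both $Y$ and $Z$ are cone points.
Hence $F_\Gamma$ is a resolution. The same reasoning applies to the labels of
Katth\"an's ideal.

\begin{lem}\label{lem:five}
\textup{(a)} Every multigraded multiplication on $F_\Gamma$ satisfies
\[
e_Xe_M=cn\,e_{XY}+x_1e_{YM},\qquad e_Me_W=u\,e_{MZ}+x_3c\,e_{ZW},\qquad
[e_X,e_M,e_W]=c\,\dd e_\tau .
\]
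\textup{(b)} Suppose that $m_\tau\mid m_\rho m_v$ for a triangle $\rho$ and a
vertex $v$ of $\Gamma$. The quotient is divisible by $x_2$ or $w$ if $v\ne M$,
and by $x_3$ or $n$ if $v=M$.
\end{lem}

\begin{proof}
(a) Divide each product by its multidegree. The Leibniz rule forces the values
\begin{align*}
\ep_X\cdot\ep_M&=\ep_{XY}+\ep_{YM}, &
\ep_M\cdot\ep_W&=\ep_{MZ}+\ep_{ZW},\\
\ep_{XY}\cdot\ep_W&=\ep_{XYW}, &
\ep_{YM}\cdot\ep_W&=\ep_{YMZ}+\ep_{YZW},\\
\ep_X\cdot\ep_{ZW}&=\ep_{XZW}, &
\ep_X\cdot\ep_{MZ}&=\ep_{XYZ}+\ep_{YMZ},
\end{align*}
because in each case the differential is injective in the relevant degree and
multidegree. The normalized associator is
$\ep_{XYW}+\ep_{YZW}-\ep_{XYZ}-\ep_{XZW}=\dd\ep_\tau$, and
$m_Xm_Mm_W=c\,m_\tau$.

(b) The variables $x_1$ and $u$ force $X,W\in\rho\cup\{v\}$, so
$\rho\subset\tau$. If $v\ne M$, then $x_3$ and $n$ force $\rho\cup\{v\}=\tau$,
and $m_v$ shares $x_2$ or $w$ with $m_\rho$. If $v=M$, then $\rho$ contains
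$Y$ or $Z$.
\end{proof}

The triples in Theorem B are
\begin{equation}\label{eq:sixteen}
(e_v,e_{v'},e_{v''}),\qquad
v\in\{X,Y\},\quad v'\in\{X,Y,Z,W\},\quad v''\in\{Z,W\}.
\end{equation}

\begin{proof}[Proof of Theorem B]
Use a multigraded reference multiplication defined over $\mathbb Z$, and put
$B=Q/\langle x_1,x_2,w,u\rangle$. By Lemma~\ref{lem:five}(b), equation
\eqref{eq:basic} applies to all $17$ triples. For those in
\eqref{eq:sixteen} we have $\theta=0$, because $m_\tau$ divides no product of
three of $m_X,m_Y,m_Z,m_W$.

Let $C$ be the $B$-span of $e_{XZ},e_{XW},e_{YZ},e_{YW}$. Over $B$, the
boundaries of $XYZ$, $XYW$, $XZW$, $YZW$, $YMZ$ are, up to sign,
\[
x_3e_{XZ},\quad x_3e_{XW},\quad ne_{XW},\quad ne_{YW},\quad ce_{YZ}.
\]
They all lie in $\n C$. The reference products within $\{X,Y\}$ and within
$\{Z,W\}$ vanish over $B$, while $e_ve_{v''}=e_{vv''}$ for $v\in\{X,Y\}$ and
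$v''\in\{Z,W\}$. The corresponding $\star$-products agree with these modulo
$\n C$.

Let $\mathfrak b$ be the ideal generated by the values of
$\Psi_X,\Psi_Y,\Phi_Z,\Phi_W$ on $C$. The equations with $v'\in\{X,Y\}$ give
$\Psi_v(C)\subseteq\n\mathfrak b$. Those with $v'\in\{Z,W\}$ give
$\Phi_{v''}(C)\subseteq\n\mathfrak b$. Thus $\mathfrak b=0$ by Nakayama's
lemma. Associativity at $(e_X,e_M,e_W)$ would now give
\[
c\,\bigl(1+n\Phi_W(e_{XY})-x_3\Psi_X(e_{ZW})\bigr)=0\quad\text{in }B.
\]
The second factor is a unit, and $c\neq0$ in $B$.
\end{proof}

\section{The ideal of a pattern}\label{sec:pattern}

A \emph{pattern} consists of an integer $r\ge0$, a finite set $S$, and a
nonempty finite family of conditions $(s_j,D_j)_{j\in J}$, where $s_j\in S$
and $D_j\subseteq S\setminus\{s_j\}$. A \emph{realization} over $\kk$ is a
family of vectors $a_t\in\kk^r$, for $t\in S$, such that
\[
a_{s_j}\notin\operatorname{span}\{a_t:t\in D_j\}\qquad(j\in J).
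\]
Equivalently, for each $j$ there is a linear form $\lambda_j$ with
\begin{equation}\label{eq:lambda}
\lambda_j(a_{s_j})=1,\qquad\lambda_j(a_t)=0\quad(t\in D_j).
\end{equation}

\subsection{The resolution}

Fix a pattern. Adjoin to $S$ a set $S^*$ of $r$ new elements, and put
\[
\ell=|S\cup S^*|,\qquad N=(\ell+2)(r+\ell|J|)+1 .
\]
Let $R_0$ be the polynomial ring over $\kk$ in the variables
\[
x_1,x_2,x_3;\qquad c_t,n_t,g_t\ \ (t\in S\cup S^*);\qquad
b_j,w_j\ \ (j\in J);\qquad u_p\ \ (1\le p\le N).
\]
Put $b=\prod_jb_j$ and $\beta_j=w_jb/b_j$. We use the following vertices and
squarefree labels:
\[
\begin{array}{c|cccccc}
v&X&Y&M_t&O&Z_j&W_{j,p}\\\hline
m_v&x_1x_2&x_2x_3&x_3c_tn_tg_t&b&\beta_jn_{s_j}g_{s_j}&
\beta_ju_p\prod_{t\in D_j}g_t
\end{array}
\]
The set $\{Z_j,W_{j,1},\dots,W_{j,N}\}$ is called \emph{block} $j$. The faces
of $\Delta$ are the vertex sets that contain none of the following pairs.
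Beside each pair we record a vertex whose label divides the least common
multiple of the pair.
\begin{equation}\label{eq:nonedges}
\begin{array}{l|c}
\text{excluded pair}&\text{pivot}\\\hline
X,\ M_t\quad(t\in S)&Y\\
M_{s_j},\ W_{j,p}&Z_j\\
\text{two vertices in different blocks}&O
\end{array}
\end{equation}
Note that $XM_t$ is an edge for $t\in S^*$.

Let $F'=F_\Delta$ over $R_0$. Next put $R=R_0[x_0]$. Multiply the labels of
$Y$ and of the $M_t$ with $t\in S$ by $x_0^2$, and multiply all other labels
by $x_0$. The new labels generate the \emph{ideal of the pattern}
$I\subset R$. Let $F$ be the complex on $\Delta$ with the new labels. Setting
$x_0=1$ in $F$ gives $F'$.

\begin{lem}\label{lem:resolution}
The complex $F'$ is a resolution, and $F$ is the minimal free resolution of
$R/I$.
\end{lem}

\begin{proof}
The divisibilities in \eqref{eq:nonedges} hold for both labelings. Consider a
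nonempty set of the form $\{v:m_v\mid m\}$. If it contains $Y$ or $O$, that
vertex is a cone point. Otherwise it meets at most one block, and it contains
no excluded pair $X,M_t$. If it then contains some $Z_j$, that vertex is a
cone point. If not, the set is a face. This proves exactness.

For a face $\sigma$ and $v\in\sigma$, the coefficient
$m_\sigma/m_{\sigma\setminus v}$ in $F'$ is divisible as follows:
\begin{equation}\label{eq:entries}
\begin{array}{l|l}
v&\text{divisor}\\\hline
X&x_1\\
O&\text{some }b_j\\
W_{j,p}&u_p\\
Z_j&n_{s_j}\text{ or }w_j\\
Y&x_2\text{ or }x_3,\text{ unless }\sigma\text{ contains }X
 \text{ and some }M_t\text{ with }t\in S^*\\
M_t&c_t;\text{ also }n_t,\text{ unless }\sigma\text{ contains some }Z_j
 \text{ with }s_j=t;\\
&\text{also }x_3,\text{ unless }\sigma\text{ contains }Y
 \text{ or another }M_{t'}
\end{array}
\end{equation}
In the exceptional case for $Y$, the face contains no $M_t$ with $t\in S$, so
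the coefficient in $F$ is $x_0$. Hence $F$ is minimal.
\end{proof}

\begin{thm}\label{thm:pattern}
Over any field $\kk$, the following are equivalent: $F$ admits an associative
multiplication; $F$ admits an associative commutative multiplication; the
pattern is realizable over $\kk$.
\end{thm}

We prove the necessity of realizability in this section, and its sufficiency
in the next.

\subsection{The relative obstruction}

The argument has three steps.
\begin{enumerate}
\item Specialize so that all boundaries in degree two lie in a free module $C$
whose rank does not depend on $N$.
\item Use the $N$ vertices $W_{j,p}$ to eliminate the forms $\Psi$ from
\eqref{eq:basic}.
\item Pass to a quotient of $C$ of rank $r$, in which the products
$e_X\star e_{M_t}$ realize the pattern.
\end{enumerate}

Let $B$ be a principal ideal domain and let $c\in B$ be a nonzero nonunit.
Let $\varphi\colon R_0\to B$ send every $c_t$ to $c$ and all other variables
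to zero. We say that a monomial \emph{survives} if its image is nonzero, that
is, if it involves only the $c_t$. Fix a multigraded reference multiplication
on $F'$, and multigraded primitives of its associators.

Let $C\subseteq F'_2\otimes B$ be the span of the basis elements
\[
e_{XM_t}\quad(t\in S^*),\qquad
e_{AZ_i}\quad\bigl(i\in J,\ A\in\{Y\}\cup\{M_t:t\ne s_i\}\bigr).
\]
Its rank is $r+\ell|J|$. Below, $(A,i)$ ranges over the $\ell|J|$ pairs just
displayed. Put $\tau_{j,p}=XYZ_jW_{j,p}$.

\begin{lem}\label{lem:special}
The following hold after applying $\varphi$.
\begin{enumerate}
\item[\textup{(a)}] We have $\dd F'_3\subseteq C$, and the
$e_{AZ_i}$-coordinates of boundaries are divisible by $c$.
\item[\textup{(b)}] We have $e_Ae_{Z_i}=e_{AZ_i}$. The products $e_Xe_{M_t}$
for $t\in S$, $e_{M_t}e_{W_{j,q}}$ for $t\in D_j\cup\{s_j\}$, and
$e_{Z_i}e_{W_{j,q}}$ for all $i,j$ are zero.
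\item[\textup{(c)}] The $e_{\tau_{j,p}}$-coordinates of $\dd F'_5$, $e_vF'_3$,
and $F'_3e_v$ are zero for every vertex $v$.
\item[\textup{(d)}] For $\tau=\tau_{j,p}$, we have $\theta_{AZ_iW_{j,q}}=0$.
For $t\in S$, the value $\theta_{XM_tW_{j,q}}$ is $c$ if $(t,q)=(s_j,p)$, and
is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The only vertices whose labels divide $m_{\tau_{j,p}}\prod_tc_t$ are
$X,Y,M_{s_j},Z_j,W_{j,p}$. They span a copy of $\Gamma$, with $c,n,w,u$
replaced by the pairwise coprime monomials $c_{s_j}$, $n_{s_j}g_{s_j}$,
$\beta_j$, $u_p\prod_{t\in D_j}g_t$. Lemma~\ref{lem:five} and its proof apply
to this copy.

(a) By \eqref{eq:entries}, a coefficient in the boundary of a triangle
survives in only two cases. One is the removal of $Y$ from $XYM_t$, with
$t\in S^*$. The other is the removal of $M_{s_i}$ from $AM_{s_i}Z_i$, which
has coefficient $\pm c_{s_i}$.

(b) The labels of $A$ and $Z_i$ are coprime, and no third label divides their
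product. This forces the first formula. In general, the coefficient of
$e_\rho$ in $e_ve_{v'}$ is a scalar multiple of $m_vm_{v'}/m_\rho$. For
$(X,M_t)$, survival would force $\rho=XM_t$, which is not an edge. The pair
$(M_{s_j},W_{j,q})$ is covered by Lemma~\ref{lem:five}(a). In the remaining
cases $m_vm_{v'}$ is divisible by $g_t^2$ or by $w_iw_j$, and no face label
is.

(c) A face with five vertices containing $\tau_{j,p}$ is obtained by adding
$O$, some $W_{j,q}$, or some $M_t$ with $t\in S^*$. By \eqref{eq:entries}, the
corresponding coefficient does not survive. For a triangle $\rho$, the
coefficient of $e_{\tau_{j,p}}$ in $e_\rho e_v$ or $e_ve_\rho$ is a scalar
multiple of $m_\rho m_v/m_{\tau_{j,p}}$. Survival would place $\rho\cup\{v\}$
in the copy of $\Gamma$, contrary to Lemma~\ref{lem:five}(b).

(d) A nonzero coordinate requires $m_{\tau_{j,p}}$ to divide the product of
the three labels. The variables $x_1$, $n_{s_j}$, and $u_p$ exclude every
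listed triple except $(X,M_{s_j},W_{j,p})$. For that triple, use
Lemma~\ref{lem:five}(a).
\end{proof}

\begin{prop}\label{prop:necessity}
Let $Q$ be a flat $R_0$-algebra to which $\varphi$ extends. If $F'\otimes Q$
admits an associative multiplication, then the pattern is realizable over the
residue field of every prime $\mathfrak p\subset B$ with
$c\notin\mathfrak p$.
\end{prop}

\begin{proof}
Let $\star$ be associative, and choose $h$ as in Lemma~\ref{lem:variation}.
By Lemma~\ref{lem:special}(a) and (b), the $\star$-products of all pairs
listed in (b) specialize to elements of $C$. Write $f_t\in C$ for the image of
$e_X\star e_{M_t}$, and $k_{A,i}\in C$ for the image of $e_A\star e_{Z_i}$.

The $e_{AZ_i}$-coordinates of the elements $k_{A,i}$ form a square matrix
congruent to the identity modulo $c$. These elements are therefore linearly
independent. Hence
\[
P=\bigl(C/\langle k_{A,i}\rangle\bigr)/\text{torsion}
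\]
is a free $B$-module of rank $r$.

Fix $j$, and write $\Phi^p_v,\Psi^p_v$ for the forms attached to
$\tau_{j,p}$. Consider the linear conditions on $\alpha\in B^N$ given by
\[
\sum_p\alpha_p\Psi^p_v\big|_C=0\qquad
\text{for }v=X,\ v=Y,\text{ and all }v=M_t .
\]
There are $(\ell+2)(r+\ell|J|)<N$ scalar conditions. Their solution module is
a nonzero direct summand of $B^N$. It therefore contains some $\alpha$ with a
coordinate $\alpha_q\notin\mathfrak p$. Put
$\Phi=\sum_p\alpha_p\Phi^p_{W_{j,q}}|_C$.

By Lemma~\ref{lem:special}(c), equation \eqref{eq:basic} holds for each
$\tau_{j,p}$. Apply it to the triples $(A,Z_i,W_{j,q})$, and to the triples
$(X,M_t,W_{j,q})$ with $t\in D_j\cup\{s_j\}$. Multiply by $\alpha_p$ and sum
over $p$. The arguments of the forms $\Psi$ lie in $C$, so those terms cancel.
Lemma~\ref{lem:special}(d) leaves
\[
\Phi(k_{A,i})=0,\qquad\Phi(f_t)=0\quad(t\in D_j),\qquad
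\Phi(f_{s_j})=-c\,\alpha_q\notin\mathfrak p .
\]
Thus $\Phi$ factors through $P$. The module $P$ and the elements $f_t$ do not
depend on $j$. The images of the $f_t$ in the fiber of $P$ at $\mathfrak p$
form a realization.
\end{proof}

\begin{cor}\label{cor:necessity}
If $F$ admits an associative multiplication, then the pattern is realizable
over $\kk$. The same conclusion holds for the localization of $F$ at $\m$ if
$\kk$ is infinite. If the completion of $F$ admits an associative
multiplication, then the pattern is realizable over the algebraic closure of
$\kk$.
\end{cor}

\begin{proof}
For the first assertion set $x_0=1$, and take $Q=R_0$, $B=\kk[c]$, and
$\mathfrak p=\langle c-1\rangle$. For the others, invert $x_0$ in $R_\m$ or in
its completion to obtain $Q$. Then $F\otimes Q\cong F'\otimes Q$. Take
$B=\kk(x_0)[c]_{\langle c\rangle}$ or $B=\kk((x_0))[[c]]$, respectively, with
$\mathfrak p=0$. The polynomial equations \eqref{eq:lambda} then have a
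solution over $\kk(x_0,c)$, or over some extension field of $\kk$. Specialize
in the first case, and apply the Nullstellensatz in the second.
\end{proof}

\section{Construction of an associative multiplication}\label{sec:exist}

The following statement completes the proof of Theorem~\ref{thm:pattern}. We
allow a subfamily of conditions for use in Corollary~\ref{cor:triples}.

\begin{thm}\label{thm:exist}
Suppose that the conditions indexed by $J'\subseteq J$ are realizable over
$\kk$. Then the subcomplex of $F$ spanned by the faces that avoid the blocks
$j\notin J'$ admits an associative commutative multiplication.
\end{thm}

We delete the other blocks, keep all labels unchanged, and write $J$ for $J'$.
The proof uses only the following properties of the $\beta_j$: they involve
only the variables $w$ and $b$, we have $b_j\mid\beta_i$ for $i\ne j$, and
$\operatorname{lcm}(b,\beta_j)=\beta_jb_j$. In this section, a DG algebra is
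associative and commutative.

\subsection{Two reductions}

First, it suffices to make $F'$ a DG algebra. Indeed, $F$ is the subcomplex of
$F'\otimes R$ spanned by $1$ and by elements $x_0e_\sigma$ or
$x_0^2e_\sigma$, one for each nonempty face. The product of two such elements
of positive degree is divisible by $x_0^2$, so it lies in $F$.

Second, we may discard trivial summands. A \emph{trivial summand of degree}
$d$ is a complex $R_0\xrightarrow{1}R_0$ in degrees $d$ and $d-1$.

\begin{lem}\label{lem:trivial}
Let $G$ be a nonnegatively graded DG algebra with $G_0=R_0$. The direct sum of
$G$ and a trivial summand of degree at least two is a DG algebra.
\end{lem}

\begin{proof}
Let $K=R_0\langle\ep\rangle$ be the exterior algebra with $\dd\ep=1$. There is
a DG algebra map $G\to K$ that sends $a\in G_1$ to $(\dd a)\ep$ and kills
$G_{\ge2}$. A trivial summand is a shift of $K$, hence a DG $G$-module. Form
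the square-zero extension.
\end{proof}

Let $\Delta^0\subseteq\Delta$ consist of the faces that do not contain $X$
together with any $M_t$, and put $F^0=F_{\Delta^0}$. If
$\sigma\in\Delta\setminus\Delta^0$ and $Y\notin\sigma$, then
$m_{\sigma\cup Y}=m_\sigma$. Replacing each such $e_\sigma$ by
$\dd e_{\sigma\cup Y}$ shows that $F'$ is the direct sum of $F^0$ and one
trivial summand of degree $|\sigma|+1$ for each such $\sigma$. These faces
include $\{X,M_t\}\cup\rho$, where $t\in S^*$ and $\rho$ is one of
$\varnothing$, $O$, $Z_j$, $OZ_j$. So $F'$ has at least
\begin{equation}\label{eq:count}
r,\qquad r(1+|J|),\qquad r|J|
\end{equation}
trivial summands of degrees $3$, $4$, $5$, respectively, complementary to
$F^0$.

By Lemma~\ref{lem:trivial}, it is enough to construct a DG algebra $G$ that is
the direct sum of $F^0$ and at most this many trivial summands of degrees
$3,4,5$.

\subsection{An algebra over the fraction field}

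Choose $a_t$ and $\lambda_j$ satisfying \eqref{eq:lambda}, and put $a_t=0$ for
$t\in S^*$. Let $E_0$ be the $\kk$-span of the $a_t$, of dimension $r'\le r$.
Let $L$ be the fraction field of $R_0$, and place $E=L\otimes_\kk E_0$ in
degree two. Put
\[
\bar a_t=\frac{a_t}{m_Xm_{M_t}},\qquad l_j=m_Xm_{M_{s_j}}\lambda_j,
\qquad\text{so that}\quad l_j(\bar a_{s_j})=1 .
\]

Take the exterior $L$-algebra on degree-one generators $\eta$, $z_j$,
$\omega_{j,p}$. Let $\mathcal W$ be its quotient by all products of two
generators that carry different indices $j$. Put $\zeta_j=\eta+z_j$, and let
$\mathfrak a_j\subset\mathcal W$ be the ideal generated by
$\omega_{j,1},\dots,\omega_{j,N}$. The monomial basis gives
\[
\mathcal W=\mathcal T\oplus\bigoplus_j\mathfrak a_j,\qquad
\mathcal T=\operatorname{span}\{1,\eta,z_j,\eta z_j:j\in J\}.
\]
Adjoin exterior generators $\nu_t$ for $t\in S\cup S^*$, and set
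\[
\mathcal Z=\mathcal W\langle\nu_t\rangle\big/
\bigl\langle(\nu_{s_j}-\zeta_j)\omega_{j,p}\bigr\rangle .
\]
The relations with index $j$ lie in the summand
$\Lambda(\nu)\otimes\mathfrak a_j$, where they eliminate $\nu_{s_j}$. Hence,
as a vector space,
\begin{equation}\label{eq:Z}
\mathcal Z\cong\bigl(\Lambda(\nu)\otimes\mathcal T\bigr)\oplus
\bigoplus_j\Lambda(\nu_t:t\ne s_j)\otimes\mathfrak a_j .
\end{equation}

Let $\xi$ be a symbol of degree one. Let $\mathcal Q$ be the quotient of the
free right $\mathcal W$-module $\xi\mathcal W\oplus(E\otimes\mathcal W)$ by
the relations
\begin{equation}\label{eq:Q}
af=l_j(a)\,\xi\zeta_jf\qquad(a\in E,\ f\in\mathfrak a_j).
\end{equation}
They eliminate each $E\otimes\mathfrak a_j$, so
$\mathcal Q\cong\xi\mathcal W\oplus(E\otimes\mathcal T)$.

\begin{lem}
The rules $\xi\nu_t=\bar a_t$ and $E\nu_t=0$ make $\mathcal Q$ a graded
$\mathcal Z$-module.
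\end{lem}

\begin{proof}
With the Koszul sign rule, these rules make
$\xi\mathcal W\oplus(E\otimes\mathcal W)$ a module over
$\mathcal W\langle\nu_t\rangle$. Since $\zeta_j^2=0$, relation \eqref{eq:Q}
gives $a\zeta_jf=0$ in $\mathcal Q$ for all $a\in E$ and
$f\in\mathfrak a_j$. Multiplying a relation \eqref{eq:Q} by $\nu_t$ produces a
multiple of $\bar a_t\zeta_jf$. So the action descends to $\mathcal Q$.
Finally,
\[
\xi(\nu_{s_j}-\zeta_j)\omega_{j,p}=(\bar a_{s_j}-\xi\zeta_j)\omega_{j,p}=0,
\qquad
a(\nu_{s_j}-\zeta_j)\omega_{j,p}=-a\zeta_j\omega_{j,p}=0 ,
\]
where the first identity uses $l_j(\bar a_{s_j})=1$. The relations of
$\mathcal Z$ thus kill the generators of $\mathcal Q$.
\end{proof}

Let $\mathcal Z\ltimes\mathcal Q$ be the square-zero extension, with zero
differential, and define the DG algebra
\[
\mathcal A=L\langle\ep\rangle\otimes_L(\mathcal Z\ltimes\mathcal Q),
\qquad\dd\ep=1 .
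\]
By \eqref{eq:Z}, $\dim\mathcal Z$ is the number of faces of $\Delta^0$ that
avoid $X$ and $Y$. Also, $\dim\mathcal W$ is the number of faces of $\Delta^0$
that contain $X$ and avoid $Y$. Since $Y$ is a cone point,
\begin{equation}\label{eq:dim}
\dim_L\mathcal A=|\Delta^0|+2r'(2+2|J|).
\end{equation}

We now interpret the symbols $\ep_v$ as elements of $\mathcal A$:
\begin{gather*}
\ep_Y=\ep,\qquad\ep_X=\ep+\xi,\qquad\ep_{M_t}=\ep+\nu_t,\\
\ep_O=\ep+\eta,\qquad\ep_{Z_j}=\ep+\zeta_j,\qquad
\ep_{W_{j,p}}=\ep+\zeta_j+\omega_{j,p}.
\end{gather*}
They generate $\mathcal A$ as an $L$-algebra, and $\dd\ep_v=1$. For every
vertex set $\sigma$, whether or not it is a face, put
$e_\sigma=m_\sigma\ep_\sigma\in\mathcal A$. The $R_0$-span of these elements
is closed under $\dd$ and under multiplication, as in the Taylor algebra.

For a pair $v,v'$ in the second or third row of \eqref{eq:nonedges}, with
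pivot $o$, the relations of $\mathcal Z$ give
$(\ep_v-\ep_o)(\ep_{v'}-\ep_o)=0$. Therefore
\begin{equation}\label{eq:rewrite}
\ep_v\ep_{v'}=\ep_v\ep_o+\ep_o\ep_{v'},\qquad\ep_v\ep_o\ep_{v'}=0 .
\end{equation}
If $\sigma$ contains $v$ and $v'$, it follows that $e_\sigma=0$ when
$o\in\sigma$. When $o\notin\sigma$, the element $e_\sigma$ is an
$R_0$-combination of $e_{(\sigma\cup o)\setminus v}$ and
$e_{(\sigma\cup o)\setminus v'}$. We call this \emph{rewriting with pivot}
$o$.

\subsection{Integrality}

Let $\mathcal K\subset\mathcal A$ be the subcomplex spanned over $R_0$ by the
$2+2|J|$ elements
\begin{equation}\label{eq:kappa}
1,\qquad e_O,\qquad\beta_j\ep_{Z_j},\qquad\beta_jb_j\ep_O\ep_{Z_j}.
\end{equation}
Let $G\subset\mathcal A$ be the $R_0$-span of the elements
\begin{equation}\label{eq:G}
e_\sigma\quad(\sigma\in\Delta^0),\qquad\ep a\kappa,\qquad\dd(\ep a\kappa),
\end{equation}
where $a$ runs through a basis of $E_0$ and $\kappa$ runs through
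\eqref{eq:kappa}. This is a subcomplex of $\mathcal A$.

\begin{lem}\label{lem:integral}
The subcomplex $G$ contains $e_\sigma$ for every vertex set $\sigma$, and it
is closed under multiplication.
\end{lem}

\begin{proof}
\emph{Step 1: a product formula.} Let $\rho$ be a subset of
$\{O\}\cup\text{block }j$ that meets block $j$. Put $\beta_\rho=\beta_jb_j$ if
$O\in\rho$, and $\beta_\rho=\beta_j$ otherwise. Let $\ep'_\rho$ be obtained
from $\ep_\rho$ by replacing each $\ep_{W_{j,p}}$ with $\ep_{Z_j}$. Then
$\beta_\rho\ep'_\rho\in\mathcal K$, $\ep_{Z_j}\ep'_\rho=0$, and
$\ep_\rho-\ep'_\rho\in L\langle\ep\rangle\otimes\mathfrak a_j$. Since
$\ep\xi\zeta_j=\ep_Y\ep_X\ep_{Z_j}$, relation \eqref{eq:Q} gives
\[
\ep a\,\ep_\rho=\ep a\,\ep'_\rho+l_j(a)\,\ep_Y\ep_X\ep_{Z_j}\ep_\rho .
\]
If $Z_j\notin\rho$, then
$m_Xm_{M_{s_j}}m_\rho=c_{s_j}m_{\rho\cup\{X,Y,Z_j\}}$. So for $a\in E_0$,
\begin{equation}\label{eq:product}
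\ep a\,e_\rho=\frac{m_\rho}{\beta_\rho}\,\ep a\,(\beta_\rho\ep'_\rho)
\ \pm\ \lambda_j(a)\,c_{s_j}\,e_{\rho\cup\{X,Y,Z_j\}},
\end{equation}
where the last term is omitted if $Z_j\in\rho$. Both terms lie in $G$.

\emph{Step 2: every $e_\sigma$ lies in $G$.} After rewriting with pivot $O$,
we may assume that $\sigma$ meets at most one block, say block $j$. If
$\sigma$ does not contain $X$ together with some $M_t$, then rewriting with
pivot $Z_j$ expresses $e_\sigma$ in terms of faces of $\Delta^0$.

Suppose that $\sigma$ contains $X$ and $M_t$. If $Y\notin\sigma$, then
$e_\sigma$ occurs with coefficient $\pm1$ in $\dd e_{\sigma\cup Y}$, and all
other terms contain $Y$. As $G$ is a subcomplex, we may assume $Y\in\sigma$.
Now $\ep_Y\ep_X\ep_{M_t}=\ep\bar a_t$, and this element annihilates every
$\ep_{M_{t'}}$. So either $e_\sigma=0$, or $\sigma=\{X,Y,M_t\}\cup\rho$ with
$\rho\subseteq\{O\}\cup\text{block }j$. In the latter case
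\[
e_\sigma=\pm\,\ep a_t\,e_\rho/\gamma,\qquad\gamma=\gcd(m_{M_t},m_\rho).
\]
If $\rho\subseteq\{O\}$, then $\gamma=1$ and $e_\rho\in\mathcal K$. Otherwise
use \eqref{eq:product}. Its first term remains in $G$ after division by
$\gamma$, because $\gamma$ divides $m_\rho/\beta_\rho$. Its second term occurs
only when $Z_j\notin\rho$. In that case either $t\notin D_j$ and $\gamma=1$,
or $t\in D_j$ and $\lambda_j(a_t)=0$. Hence $e_\sigma\in G$.

\emph{Step 3: products.} By Step 2, every $e_\sigma e_{\sigma'}$ lies in $G$.
The elements of the other two types in \eqref{eq:G} lie in the square-zero
ideal $L\langle\ep\rangle\otimes\mathcal Q$. By the Leibniz rule, it remains
to show that $\ep a\kappa\,e_\rho\in G$ for $\rho\in\Delta^0$.

The element $\ep a$ annihilates $\ep_X$, $\ep_Y$, and all $\ep_{M_t}$. We may
therefore assume that $\rho\subseteq\{O\}\cup\text{block }j$. If
$\rho\subseteq\{O\}$, then $\kappa e_\rho\in\mathcal K$. So assume that $\rho$
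contains a vertex $v$ of block $j$. If $\kappa$ is $1$ or $e_O$, Step 1
applies. If $\kappa$ involves $\ep_{Z_j}$, the product is zero by
\eqref{eq:product}. If $\kappa=\beta_ib_i\ep_O\ep_{Z_i}$ with $i\ne j$, the
product is zero by \eqref{eq:rewrite}.

Finally, let $\kappa=\beta_i\ep_{Z_i}$ with $i\ne j$. By \eqref{eq:rewrite},
\[
\kappa e_\rho=\pm\beta_im_\rho\,\ep_{Z_i}\ep_O\ep_{\rho\setminus v}
+\beta_im_\rho\,\ep_O\ep_\rho .
\]
The first term vanishes unless $\rho=\{v\}$. In that case it lies in
$\mathcal K$, because $b_i\mid m_v$. The second term is zero or an
$R_0$-multiple of $e_{\rho\cup O}$, because $b_j\mid\beta_i$. Multiplying by
$\ep a$ and applying Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:integral}, $G$ is a DG algebra, and the elements
\eqref{eq:G} span $\mathcal A$ over $L$. Their number equals the dimension
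\eqref{eq:dim}, so they are linearly independent. Thus $G$ is the direct sum
of $F^0$ and the trivial summands generated by the elements $\ep a\kappa$.
There are $r'$, $r'(1+|J|)$, and $r'|J|$ of these in degrees $3$, $4$, and
$5$. As $r'\le r$, comparison with \eqref{eq:count} completes the proof.
\end{proof}

\section{Universality and examples}\label{sec:universal}

\subsection{Polynomial systems as patterns}

We recall von Staudt's constructions in a form that needs no general-position
choices. It therefore works over every field, including the finite ones.

\begin{lem}\label{lem:staudt}
For every finite system of polynomial equations over $\mathbb Z$ there is a
pattern with $r=3$ that is realizable over a field $\kk$ exactly when the
system has a solution in $\kk$.
\end{lem}

\begin{proof}
After introducing further unknowns, we may assume that each equation reads
$\alpha+\beta=\gamma$ or $\alpha\beta=\gamma$, where $\alpha,\beta,\gamma$ are
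unknowns or the constants $0,1$.

A pattern can require three vectors to be independent, by means of three
conditions. It can also require the vectors indexed by a set $D$ of size at
most three not to span $\kk^3$. For this, use the condition $(s,D)$ with a new
element $s$ that occurs nowhere else. So we may impose both independence and
dependence of triples.

Take vectors $p_1,p_2,P_0,P_1$, any three of them independent. Up to a change
of basis and rescaling, they are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$.
Add the following vectors, one $P_\alpha$ for each unknown and one
$P_{\alpha,\beta}$ for each pair needed below. The last column gives their
forced form up to a scalar.
\[
\begin{array}{c|c|c|c}
&\text{independent}&\text{dependent}&\text{form}\\\hline
p_3&p_1,P_0,p_3&p_1,p_2,p_3;\quad P_0,P_1,p_3&(1,1,0)\\
P_\alpha&p_1,p_2,P_\alpha&P_0,P_1,P_\alpha&(\alpha,\alpha,1)\\
P_{\alpha,\beta}&p_1,p_2,P_{\alpha,\beta}&
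p_2,P_\alpha,P_{\alpha,\beta};\quad p_1,P_\beta,P_{\alpha,\beta}&
(\alpha,\beta,1)
\end{array}
\]
The values of the unknowns are so far arbitrary. We have
\[
\det(p_3,P_{0,\alpha},P_{\beta,\gamma})=\alpha+\beta-\gamma,\qquad
\det(P_0,P_{1,\alpha},P_{\beta,\gamma})=\gamma-\alpha\beta .
\]
So each equation is expressed by one more dependence.
\end{proof}

\subsection{Vanishing of the Avramov obstructions}

Let $Q$ be $R$, $R_\m$, or the completion of $R_\m$, and put $M=Q/IQ$. Let
$\bar Q$ be the quotient of $Q$ by a regular sequence in $IQ$. The associated
obstruction of \cite{Avr81} is the kernel of
\[
\frac{\operatorname{Tor}^Q(M,\kk)}
{\operatorname{Tor}^Q_+(\bar Q,\kk)\operatorname{Tor}^Q(M,\kk)}
\longrightarrow\operatorname{Tor}^{\bar Q}(M,\kk).
\]

\begin{prop}\label{prop:avramov}
For the ideal of any pattern, all these kernels are zero.
\end{prop}

\begin{proof}
Write $I=x_0\tilde I$. A nonempty regular sequence in $IQ$ consists of a
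single element $f=x_0\tilde f$, with $\tilde f\in\tilde IQ$. Let $\tilde F$ be
the minimal resolution of $Q/\tilde IQ$. Then $F\otimes Q$ is its subcomplex
$Q\oplus x_0\tilde F_{\ge1}$.

By \cite[Theorem 7.1]{Eis80}, $\tilde F$ carries a system of higher homotopies
for $\tilde f$. These are maps $\tilde\sigma_n$ of degree $2n-1$, with
$\tilde\sigma_0=\dd$, such that $\sum_{i+j=n}\tilde\sigma_i\tilde\sigma_j$ is
$\tilde f$ for $n=1$ and zero otherwise. The maps
$\sigma_n=x_0^n\tilde\sigma_n$ preserve $F\otimes Q$ and form such a system
for $f$. For $n\ge2$, their images lie in $x_0(F\otimes Q)$.

By \cite[Theorem 7.2]{Eis80}, $M$ has a free resolution over $\bar Q$ of the
form $\bigoplus_{i\ge0}\Sigma^{2i}(F\otimes\bar Q)$, in which $\sigma_n$
lowers $i$ by $n$. After tensoring with $\kk$, only $\sigma_1$ remains in the
differential. So the kernel of
$\operatorname{Tor}^Q(M,\kk)\to\operatorname{Tor}^{\bar Q}(M,\kk)$ is the
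image of $\sigma_1\otimes\kk$. This map is multiplication by the generator of
$\operatorname{Tor}^Q_1(\bar Q,\kk)$, so its image is the denominator above.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the ideal of the pattern given by Lemma~\ref{lem:staudt}. Its generators
and the complex $\Delta$ do not depend on $\kk$. Apply
Lemma~\ref{lem:resolution}, Theorem~\ref{thm:pattern}, and
Proposition~\ref{prop:avramov}. An associative commutative multiplication
extends to the localization and the completion, and
Corollary~\ref{cor:necessity} gives the converse statements.
\end{proof}

\subsection{Consequences}

\begin{cor}[Dependence on the field]
There is a monomial ideal whose minimal resolution is a DG algebra over
$\mathbb C$ and has no associative multiplication over $\mathbb R$. For each
prime $p$, there is one whose minimal resolution has an associative
multiplication exactly in characteristic $p$, and one for which this happens
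exactly in the other characteristics. In each case the multigraded Betti
numbers are independent of the field.
\end{cor}

\begin{proof}
Apply Theorem A to $t^2+1=0$, to $p=0$, and to $pt=1$.
\end{proof}

\begin{cor}[The decision problem]
Over any fixed field, it is NP-hard to decide whether the minimal resolution
of a monomial ideal admits an associative multiplication. Over $\mathbb Q$, an
algorithm for this problem would decide whether an integer polynomial has a
rational zero. The same statements hold for associative commutative
multiplications.
\end{cor}

\begin{proof}
The generators of $I$ are computed in polynomial time from a system of the
elementary form used in Lemma~\ref{lem:staudt}. Over every field, such systems
encode Boolean satisfiability, with the equations $\alpha^2=\alpha$ forcing
the values $0$ and $1$. The assertion over $\mathbb Q$ is immediate from
Theorem A.
\end{proof}

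The recent preprint \cite{OAI26} states that no algorithm decides whether an
integer polynomial has a rational zero. Granting that result, the question of
Buchsbaum and Eisenbud is undecidable for monomial ideals over $\mathbb Q$.
Nothing else in this paper depends on it.

\begin{cor}[No multigraded structure]\label{cor:graded}
Over every field there is a monomial ideal whose minimal resolution is a
commutative DG algebra but admits no multigraded associative multiplication.
\end{cor}

\begin{proof}
Take any realizable pattern, for instance $r=1$ with the single condition
$(s,\varnothing)$. Theorem~\ref{thm:pattern} gives a DG algebra structure. A
multigraded multiplication on $F$ induces one on $F'$. By
Lemma~\ref{lem:five}(a), its associator at
$(e_X,e_{M_{s_j}},e_{W_{j,1}})$ is $c_{s_j}\dd e_{\tau_{j,1}}\ne0$.
\end{proof}

\begin{cor}[Unbounded relative obstructions]\label{cor:triples}
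For every $m$ there is a monomial ideal with the following property over every
field. Its minimal resolution admits no associative multiplication, but for
any $m$ triples of basis elements $e_\sigma$ there is a multiplication that is
associative on all of them.
\end{cor}

\begin{proof}
Put $r=2$ and $n=3m+2$. Impose the conditions $a_i\ne0$ for $1\le i\le n$, and
$a_n\notin\operatorname{span}\{a_1\}$. For each $i<n$, add a new element whose
vector must lie outside $\operatorname{span}\{a_i,a_{i+1}\}$. These $n-1$
chain conditions make $a_1,\dots,a_n$ proportional, so the pattern is never
realizable. If one chain condition is deleted, the pattern becomes realizable:
use one coordinate vector before the break and the other after it.

Each face meets at most one block. So $m$ triples of basis elements avoid the
block of some chain condition. By Theorem~\ref{thm:exist}, the subcomplex
$F''$ that avoids this block has an associative multiplication. Together with
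the unit, it defines a chain map to $F$ on
$F''\otimes F''+F_0\otimes F+F\otimes F_0$. The quotient of $F\otimes F$ by
this subcomplex is free and starts in degree two. By exactness, the map
extends to a multiplication on $F$.
\end{proof}

\end{document}
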